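\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\cal C}}
\newcommand{\Pt}{{\cal P}}

\begin{document}

\title{A short proof of the $2^{O(k)}n$ bound for $k$-cycle\\ in minor-closed graph families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Yuster states that in a proper minor-closed family, a simple cycle of size $k$ in a directed or undirected $n$-vertex graph can be found in $2^{O(k)}n$ randomized time and in $2^{O(k)}n\log n$ deterministic time. We give a short proof. Contractions are used only to cut the graph into disjoint rooted clusters, so that the cycle lies in one cluster and passes through its root. Ordinary color coding then finds it. The only random step is a single coloring of the vertices, so both bounds follow from the same argument.
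\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or parallel edges. For a directed graph, the words minor, adjacent and connected refer to the underlying simple undirected graph, but cycles must follow the directions of the edges. A {\em $k$-cycle} is a simple cycle with $k$ vertices. We write $[k]=\{1,\ldots,k\}$.

A family $\C$ of graphs is {\em minor-closed} if it is closed under deleting vertices, deleting edges and contracting edges. It is {\em proper} if some graph does not belong to it. By a theorem of Mader \cite{mader}, for every proper minor-closed family $\C$ there is an integer $d\ge 1$ such that every nonempty graph in $\C$ has a vertex of degree at most $d$. We fix $\C$ and $d$ from now on.

Alon, Yuster and Zwick \cite{AYZ} showed how to find a $k$-cycle in a graph from $\C$ in $k^{O(k)}n$ randomized time. Yuster \cite{yuster} made the dependence on $k$ single-exponential. The purpose of this note is to give a simpler proof of his result.

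\begin{theorem}[Yuster \cite{yuster}]\label{t:main}
Let $\C$ be a proper minor-closed family. Given $k$ and a directed or undirected graph $G\in\C$ with $n$ vertices, a $k$-cycle of $G$, if there is one, can be found by a randomized algorithm in $2^{O(k)}n$ time, and by a deterministic algorithm in $2^{O(k)}n\log n$ time.
\end{theorem}

Our randomized algorithm succeeds with probability more than $1/2$ and never returns a false cycle. Its running time is $O((22d)^kn)$, compared with $(252d)^{k+O(\log k)}n$ in \cite{yuster}. Besides Mader's theorem, we rely only on the linear time computation of a degeneracy ordering and, for the deterministic bound, on perfect hash families.

Section 2 explains the idea. Section 3 defines rooted partitions, Section 4 presents and analyzes the algorithm, and Section 5 derandomizes it.

\subsection{Related work}

Several ingredients of our proof come from \cite{AYZ,yuster}. Color coding, the dynamic program in Lemma \ref{l:search}, and the idea of guessing the position of a cycle edge in a degeneracy ordering and then contracting stars are from \cite{AYZ}. Contracting a constant fraction of the cycle in each round, so that the total cost of the guesses is a geometric sum in the exponent, is from \cite{yuster}. What differs here is the purpose of the contractions, as explained in Section 2.

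Clusters with a root on the sought subgraph also arise from weak coloring orderings, as in the neighborhood covers of Grohe, Kreutzer and Siebertz \cite{GKS}. Van den Heuvel et al.\ \cite{HOQRS} proved polynomial bounds on the weak coloring numbers of minor-free graphs. We need neither these bounds nor an algorithm that computes such orderings.

In planar graphs, any $k$-vertex pattern can be found in linear time, with a factor of $k^{O(k)}$ by Eppstein \cite{eppstein} and of $2^{O(k)}$ by Dorn \cite{dorn}. If a polynomial dependence on $n$ is allowed, then $k$-cycle can be solved in randomized time $2^{\tilde O(\sqrt k)}n^{O(1)}$. This is due to Fomin et al.\ \cite{FLMPPS} for apex-minor-free graphs, and to Marx, Pilipczuk and Pilipczuk \cite{MPP} for all proper minor-closed families.

\section{Algorithm outline}

The algorithms of \cite{AYZ,yuster} contract the graph until the cycle becomes a triangle. They must therefore ensure that a cycle found in the contracted graph expands to a cycle of size exactly $k$. In \cite{AYZ} this is done by coloring the cycle with $1,\ldots,k$ in order, which costs a factor of $k^{O(k)}$. In \cite{yuster} it is done with nearly periodic colorings of thirteen types, which are repeatedly refined as the cycle shrinks.

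We never look for a cycle in a contracted graph, so this issue does not arise. Color coding already finds a $k$-cycle {\em through a given vertex} in linear time. It can just as well search many disjoint clusters at once, each from its own root. So it is enough to produce a partition in which one cluster contains the cycle and has its root on the cycle.

Color the vertices with $k$ colors, and suppose that the vertices of the cycle get distinct colors, in any order. Start with singleton clusters. In each round, we pair up consecutive clusters along the cycle and merge each pair. The graph of clusters is a minor of $G$, so in each pair one cluster can name the other by a number in $[d]$. We do not know which clusters lie on the cycle, but their roots have distinct colors. We can therefore issue the instructions {\em by color}, and try all possible instructions. A round that starts with $t$ clusters on the cycle has $2^{O(t)}$ possibilities, and it halves $t$. This gives $2^{O(k+k/2+k/4+\cdots)}=2^{O(k)}$ possibilities in all.

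\section{Rooted partitions}

Let $G\in\C$ have $n$ vertices. We assume $3\le k\le n$ (for directed graphs everything below also applies to $k=2$). Running times refer to the unit-cost RAM.

Given $H\in\C$, repeatedly remove a vertex $u$ of minimum degree, and let $L(u)$ be a list of the neighbors of $u$ that are still present at that moment. This takes time linear in the size of $H$ \cite{MB}. Each list has at most $d$ entries, and
\begin{equation}\label{e:lists}
\text{if $u$ and $w$ are adjacent in $H$, then $w\in L(u)$ or $u\in L(w)$.}
\end{equation}
In particular, $G$ has $O(dn)$ edges.

\begin{definition}[rooted partition]
A {\em rooted partition} $\Pt$ of $G$ is a partition of $V(G)$ into connected sets, called {\em clusters}, each with a designated vertex called its {\em root}. We say that $\Pt$ {\em captures} a set $B\subseteq V(G)$ if some cluster contains $B$ and has its root in $B$.
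\end{definition}

Let $G/\Pt$ be the undirected graph on the roots in which two roots are adjacent if an edge of $G$ joins their clusters. Clusters are connected, so $G/\Pt$ is a minor of $G$ and belongs to $\C$. We store $\Pt$ as an array that maps each vertex to the root of its cluster. Then $G/\Pt$ can be built in $O(dn)$ time: replace the ends of each edge by their roots, discard loops, and remove duplicates by radix sort.

Given a coloring $c:V(G)\to[k]$, a path or a cycle is {\em colorful} if its vertices have distinct colors.

\begin{lemma}\label{l:search}
Given $c$ and a rooted partition $\Pt$, one can decide in $O(2^kdn)$ time whether $\Pt$ captures the vertex set of a colorful $k$-cycle, and if so, find such a cycle.
\end{lemma}

\begin{proof}
Discard the edges between different clusters, and regard an undirected edge as two opposite directed edges. Form a directed graph whose nodes are the pairs $(v,S)$ with $v\in V(G)$ and $S\subseteq[k]$. It has an edge from $(v,S)$ to $(w,S\cup\{c(w)\})$ whenever $(v,w)$ is a remaining edge and $c(w)\notin S$. This graph has size $O(2^kdn)$. Run one breadth first search from the set of all nodes $(r,\{c(r)\})$, where $r$ is a root.

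A node $(v,S)$ is reached exactly when the cluster of $v$ contains a colorful path from its root to $v$ with color set $S$. So the required cycle exists exactly when some node $(v,[k])$ is reached and there is an edge from $v$ to the root of its cluster. Tracing the search back from this node gives the cycle.
\end{proof}

\section{The algorithm}

Fix a coloring $c:V(G)\to[k]$. Algorithm \ref{a:search} takes a rooted partition $\Pt$ and a nonempty set $K$ of colors. In the initial call, every vertex is a cluster by itself and $K=[k]$.

\begin{algorithm}[ht]
\caption{Searching for a colorful $k$-cycle}\label{a:search}
\begin{algorithmic}[1]
\Procedure{Search}{$\Pt,K$}
\If{$|K|=1$}
\State Apply Lemma \ref{l:search} to $\Pt$. If it finds a cycle, output the cycle and halt.
\Else
\State Compute $H=G/\Pt$ and its lists $L(u)$.
\ForAll{$M\subseteq K$ with $|M|=\lfloor |K|/2\rfloor$ and all $f:M\to[d]$}
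\State $\Pt'\gets\Pt$
\ForAll{roots $u$ of $\Pt$ with $c(u)\in M$}
\If{$L(u)$ has an entry $w$ in position $f(c(u))$, and $c(w)\notin M$}
\State In $\Pt'$, merge the cluster of $u$ into that of $w$, keeping $w$ as the root.
\EndIf
\EndFor
\State \Call{Search}{$\Pt',K\setminus M$}
\EndFor
\EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

When $\Pt'$ is formed, a root whose color is in $M$ absorbs nothing, and a root whose color is not in $M$ remains a root. Thus the merges contract disjoint stars of $H$, and $\Pt'$ is again a rooted partition. By Lemma \ref{l:search}, any output is a $k$-cycle of $G$.

\begin{lemma}\label{l:correct}
If $G$ has a colorful $k$-cycle, then the algorithm outputs a $k$-cycle.
\end{lemma}

\begin{proof}
Let $C=(v_1,\ldots,v_k)$ be a colorful cycle. Say that a call $(\Pt,K)$ with $|K|=t$ is {\em good} if the sequence $v_1,\ldots,v_k$ can be cut into consecutive intervals $B_1,\ldots,B_t$ such that $\Pt$ captures each $B_j$, say with root $r_j\in B_j$, and $K=\{c(r_1),\ldots,c(r_t)\}$. The initial call is good. A good call with $t=1$ captures $V(C)$, and so it outputs a cycle. As $|K|$ decreases along the recursion, it suffices to show that a good call with $t\ge2$ has a good child.

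Let $1\le i\le\lfloor t/2\rfloor$. An edge of $C$ joins $B_{2i-1}$ and $B_{2i}$, so the distinct roots $r_{2i-1}$ and $r_{2i}$ are adjacent in $H$. By (\ref{e:lists}), we can name them $u_i$ and $w_i$ so that $w_i\in L(u_i)$. Let $M$ consist of the colors $c(u_i)$, and let $f(c(u_i))$ be the position of $w_i$ in $L(u_i)$. The roots $r_1,\ldots,r_t$ lie on $C$, so their colors are distinct. Hence $|M|=\lfloor t/2\rfloor$, the function $f$ is well defined, and $K\setminus M$ consists of the colors $c(w_i)$, together with $c(r_t)$ if $t$ is odd.

For this choice of $M$ and $f$, the cluster of $u_i$ is merged into that of $w_i$, so $\Pt'$ captures the interval $B_{2i-1}\cup B_{2i}$ with root $w_i$. If $t$ is odd, then $\Pt'$ still captures $B_t$ with root $r_t$. Therefore the call $(\Pt',K\setminus M)$ is good.
\end{proof}

\begin{lemma}\label{l:time}
The algorithm runs in $O((8d)^kn)$ time.
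\end{lemma}

\begin{proof}
Consider a call with $|K|=t\ge2$, and put $s=\lfloor t/2\rfloor$. Its number of children is
$$
\binom{t}{s}d^s\le 2^{t-1}d^s\le(4d)^s,
$$
and each child has $s$ fewer colors. The number of colors goes from $k$ down to $1$, so the recursion tree has at most $(4d)^{k-1}$ leaves. Every other node has at least two children, so there are fewer than $2(4d)^{k-1}$ calls. Forming the arguments of a call takes $O(n)$ time. The call then spends $O(dn)$ time on $H$ and its lists, or $O(2^kdn)$ time on Lemma \ref{l:search}. The total is $O((4d)^{k-1}2^kdn)=O((8d)^kn)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, randomized bound]
Run the algorithm on $\lceil e^k\rceil$ independent, uniformly random colorings. A fixed $k$-cycle is colorful in each of them with probability $k!/k^k\ge e^{-k}$. So if $G$ has a $k$-cycle, then by Lemma \ref{l:correct} all runs fail with probability at most $(1-e^{-k})^{e^k}\le1/e$. By Lemma \ref{l:time} the running time is $O((8ed)^kn)$, and $8e<22$.
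\end{proof}

\section{Derandomization}

A family of functions $[n]\to[k]$ is a {\em $k$-perfect hash family} if, for every $k$-subset of $[n]$, some member of the family is injective on that subset. Naor, Schulman and Srinivasan \cite{NSS} construct such a family of size $e^kk^{O(\log k)}\log n$ deterministically, in $e^kk^{O(\log k)}n\log n$ time.

\begin{proof}[Proof of Theorem \ref{t:main}, deterministic bound]
Identify $V(G)$ with $[n]$, and run Algorithm \ref{a:search} with each member of this family as the coloring. Every $k$-cycle is colorful in at least one run, so by Lemma \ref{l:correct} a $k$-cycle is found if one exists. By Lemma \ref{l:time} the running time is $(8ed)^kk^{O(\log k)}n\log n=2^{O(k)}n\log n$.
\end{proof}

The position of $w_i$ in $L(u_i)$ may depend on earlier merges made far from the cycle. The correct instructions are therefore not a pattern that is fixed before the run, which is an obstacle to drawing them for all rounds from one small sample space, as is proposed in \cite[Section 5]{yuster}. Here the instructions are enumerated. All that we ask of the hash family is one function that is injective on the fixed set $V(C)$.

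\end{document}
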